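\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.25in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The Hermite--Joubert problem in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermite and Joubert showed how to transform equations of degree $5$ and $6$,
without extracting roots, so that their first and third coefficients vanish.
We determine all degrees $n\ge 2$ in which this can be done over fields of
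characteristic $2$: they are those for which the sum of the digits of $n$ in
base $3$ is at least $3$. The proof is a reduction from degree $n$ to degree
$\lfloor n/3\rfloor$ which uses only linear algebra and the Frobenius map. It
also shows that over infinite fields of characteristic $2$, in almost all
degrees, the first four coefficients can be removed without extracting roots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A classical way to simplify an algebraic equation is to replace its root by
another generator of the same field. Let $E/F$ be a separable extension of
degree $n$, and write the characteristic polynomial of $a\in E$ as
\[
  T^n-e_1(a)T^{n-1}+e_2(a)T^{n-2}-\dots+(-1)^ne_n(a).
\]
One looks for a generator $a$ for which some of the $e_j(a)$ vanish. The method
of Bring and Jerrard achieves $e_1=e_2=e_3=0$, but only after square roots and
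a cube root have been adjoined to $F$. Much less is known when $F$ may not be
enlarged. Hermite~\cite{He} found in 1861 that for $n=5$ there is a generator
with
\begin{equation}\label{eq:HJ}
  e_1(a)=e_3(a)=0,
\end{equation}
and Joubert~\cite{Jo} found in 1867 that the same is true for $n=6$ (here the
characteristic has to be different from $2$). The \emph{Hermite--Joubert
problem} asks for which $n$ such a generator always exists.

In characteristic $\ne3$, condition~\eqref{eq:HJ} says that
$\Tr(a)=\Tr(a^3)=0$, so the question is one about rational points on a cubic
hypersurface. Points over extensions of $F$ of degree prime to $3$ can be
studied by means of Sylow subgroups~\cite{BR}. To pass from such a point to a
rational one is an instance of the conjecture of Cassels and Swinnerton-Dyer.

In this paper we solve the problem in characteristic $2$, in every degree, by
constructing the rational points directly.

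\subsection{}
For an integer $n\ge0$ denote by $s(n)$ the sum of the digits of $n$ in base
$3$. Thus $1\le s(n)\le2$ means that $n=3^k$ or $n=3^k+3^l$ with $k\ge l\ge0$.

\begin{theorem}[Theorem~\ref{thm:classification}]\label{intro:HJ}
Let $n\ge2$. The following conditions are equivalent:
\begin{enumerate}
\item Every separable extension of degree $n$ of fields of characteristic $2$
has a generator $a$ with $e_1(a)=e_3(a)=0$;
\item $s(n)\ge3$.
\end{enumerate}
\end{theorem}

We deduce this from a statement about linear spaces of solutions. Call a
subspace $U$ of an \'etale $F$-algebra \emph{null} if every product of one,
two, three or four elements of $U$ has trace zero.

\begin{theorem}[Theorems~\ref{thm:lower} and~\ref{thm:upper}]\label{intro:null}
Let $F$ be an infinite field of characteristic $2$. Every \'etale $F$-algebra
of degree $n$ contains a null subspace of dimension $\lfloor s(n)/2\rfloor$. In
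the general extension of degree $n$, the form $\Tr(y^3)$ vanishes on no
subspace of larger dimension.
\end{theorem}

If the null subspace is large, further coefficients can be removed.

\begin{theorem}[Theorem~\ref{thm:BJ}]\label{intro:BJ}
Let $E$ be an \'etale algebra of degree $n$ over an infinite field of
characteristic $2$.
\begin{enumerate}
\item If $s(n)\ge5$, then $E$ has a generator with $e_1=e_2=e_3=0$.
\item If $s(n)\ge9$, then $E$ has a generator with $e_1=e_2=e_3=e_4=0$.
\end{enumerate}
\end{theorem}

Only $O((\log X)^8)$ of the integers $n\le X$ have $s(n)\le8$. So in almost all
degrees the Bring--Jerrard form, and one step more, is reached with no radicals.

The ternary digits enter as follows. A general polynomial $f$ of degree $n$ has
a multiple $fh$, with $\deg h=\lfloor n/3\rfloor$, in which no exponent is
congruent to $3$ modulo $4$. Over a perfect field of characteristic $2$ the
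derivative of $fh$ is then a fourth power. Euler's formula turns this into an
identity between traces of products of at most four elements in $F[T]/(f)$ and
in $F[T]/(h)$, and we repeat the procedure with the second algebra.

\subsection{Comparison with previous results}
Modern proofs of the theorems of Hermite and Joubert were given by
Coray~\cite{Co} and Kraft~\cite{Kr}; the latter covers $n=5$ in characteristic
$2$. To our knowledge, $n=5$ is the only degree for which the implication
$(2)\Rightarrow(1)$ of Theorem~\ref{intro:HJ} is in the literature.

There are several negative results. Reichstein~\cite{Re99} proved that in
characteristic $0$ the general extension has no generator
satisfying~\eqref{eq:HJ} if $n=3^k$ or $n=3^k+3^l$ with $k>l$. He later showed
that Joubert's theorem fails in characteristic $2$~\cite{Re14}. The implication
$(1)\Rightarrow(2)$ belongs to this line of work. Our proof of it, and of the
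upper bound in Theorem~\ref{intro:null}, is the fixed point method of
Reichstein and Youssin~\cite{RY}, applied to subspaces instead of points. The
new part of the paper is the construction of solutions.

Brassil and Reichstein~\cite{BR} treated the variant of the problem in which
$F$ may be replaced by an extension of degree prime to $3$. They found further
degrees, the smallest being $13$, in which the answer is negative for the
general extension over $\mathbb Q$. Nguyen~\cite{Ng} proved their conjecture
that this happens for every sum of three distinct powers of $3$. By
Theorem~\ref{intro:HJ}, the answer in characteristic $2$ is positive in all
these degrees.

Theorem~\ref{intro:null} may be compared with Serre's result that the quadratic
form $\Tr(y^2)$, in characteristic $\ne2$, has a subform prescribed by the
binary digits of $n$~\cite{Se}. For quadratic forms one can descend along
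extensions of odd degree by Springer's theorem. For cubic trace forms,
Proposition~\ref{prop:reduction} below takes the place of such a descent.

\subsection{Outline of the paper}
Section~\ref{sec:null} fixes notation and relates null subspaces to the
coefficients $e_j$. The reduction in degree, and the resulting lower bound, are
in Section~\ref{sec:reduction}. In Section~\ref{sec:classification} we prove
the upper bound and Theorem~\ref{intro:HJ}, and in Section~\ref{sec:BJ} we
prove Theorem~\ref{intro:BJ}. Section~\ref{sec:cases} gives closed formulas in
some degrees and lists what remains open. The only external result that we use
is Weil's bound for character sums, and it is needed only when $F$ is finite.

\section{Null subspaces}\label{sec:null}

\subsection{Setup}
From now on all fields have characteristic $2$. Let $E$ be an \'etale algebra
of degree $n$ over a field $F$; for $n=0$ this is the zero ring. We fix an
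isomorphism $E\otimes_F\overline F\cong\overline F^{\,n}$ and call the
coordinates of $a\in E$ its \emph{eigenvalues}. Then $e_j(a)$ is the $j$-th
elementary symmetric function of the eigenvalues, and $\Tr=\Tr_E=e_1$. The
element $a$ generates $E$ as an $F$-algebra if and only if its eigenvalues are
distinct. It is a \emph{scalar}, i.e., lies in $F\cdot1$, if and only if they
are all equal. By Newton's identities,
\[
  e_1(a)=e_3(a)=0\quad\Longleftrightarrow\quad\Tr(a)=\Tr(a^3)=0 .
\]
If $F$ is infinite, then $E$ is Zariski dense in $\overline F^{\,n}$. Note also
that $s(n)\equiv n \pmod 2$.

\subsection{The general extension}
Let $k$ be a field and let $x_1,\dots,x_n$ be indeterminates. The \emph{general
extension of degree $n$ over $k$} is $L/K$, where
\[
  K=k(x_1,\dots,x_n)^{S_n},\qquad L=K(x_1).
\]
The next lemma is the usual specialization argument, preceded by an application
of Frobenius.

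\begin{lemma}\label{lem:specialize}
Let $n\ge2$ and $J\subseteq\{1,\dots,n\}$. Let $L/K$ be the general extension
of degree $n$ over $\BF_2$, and let $K'$ be the perfect closure of $K$. Suppose
that $L\otimes_KK'$ contains a non-scalar element on which $e_j$ vanishes for
all $j\in J$. Then every \'etale algebra $E$ of degree $n$ over an infinite
field has a generator on which $e_j$ vanishes for all $j\in J$.
\end{lemma}

\begin{proof}
Let $a$ be the given element. For a suitable power $q$ of $2$ we have
$a^q\in L$. The eigenvalues of $a^q$ are the $q$-th powers of those of $a$, so
$a^q$ is not a scalar and $e_j(a^q)=e_j(a)^q$. Hence we may assume that
$a\in L\setminus K$. Since $S_{n-1}$ is a maximal subgroup of $S_n$, the
element $a$ generates $L$.

Let $b_1,\dots,b_n$ be the elementary symmetric functions of the $x_i$. After
multiplying $a$ by an element of $K^\times$, we can write
$a=\Psi(b_1,\dots,b_n,x_1)$ for a polynomial $\Psi$ over $\BF_2$. The
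eigenvalues of $a$ are the polynomials
\[
  \psi_i=\Psi(b_1,\dots,b_n,x_i)\in\BF_2[x_1,\dots,x_n],\qquad 1\le i\le n.
\]
They are distinct, and their $j$-th elementary symmetric function is zero for
$j\in J$. By density there is $z\in E$, with eigenvalues $z_1,\dots,z_n$, such
that the values $\psi_i(z_1,\dots,z_n)$ are distinct. These values are the
eigenvalues of $\Psi(e_1(z),\dots,e_n(z),z)\in E$, which is therefore a
generator of the required kind.
\end{proof}

\subsection{The first four coefficients on a null subspace}

\begin{definition}
An $F$-subspace $U\subseteq E$ is \emph{null} if $\Tr(y_1\cdots y_j)=0$ for
$1\le j\le4$ and all $y_1,\dots,y_j\in U$.
\end{definition}

In particular, $e_1$ and $e_3$ vanish on a null subspace.

\begin{lemma}\label{lem:squares}
Let $F$ be infinite and perfect, and let $U\subseteq E$ be null. Then there are
a linear form $\lambda$ and a quadratic form $Q$ on $U$ such that
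$e_2|_U=\lambda^2$ and $e_4|_U=Q^2$.
\end{lemma}

\begin{proof}
On $\overline F^{\,n}$ the partial derivative of $e_j$ with respect to the
coordinate $y_l$ is $\sum_{i=0}^{j-1}y_l^{\,i}\,e_{j-1-i}(y)$, where $e_0=1$.
So the derivative of $e_j$ at $y$ in the direction $y'$ is
\[
  \sum_{i=0}^{j-1}e_{j-1-i}(y)\Tr(y^iy').
\]
This vanishes for $y,y'\in U$ and $j\le4$. As $F$ is infinite, the form
$e_j|_U$, written in a basis of $U$, has all partial derivatives equal to zero.
It is thus a polynomial in the squares of the coordinates. As $F$ is perfect,
it is a square.
\end{proof}

\section{Reduction of the degree}\label{sec:reduction}

Throughout this section $F$ is infinite and $E$ is an \'etale $F$-algebra of
degree $n\ge1$. Write
\[
  n=3m+r,\qquad r\in\{0,1,2\}.
\]
Put $C=0$ if $r=0$, and $C=F$ otherwise. The following proposition, proved in
Section~\ref{sec:proof-reduction}, is the main step.

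\begin{proposition}\label{prop:reduction}
There are an \'etale $F$-algebra $E'$ of degree $m$ and an injective $F$-linear
map $\theta\colon E'\oplus C\to E$ such that
\[
  \Tr_E\bigl(\theta(y_1,c_1)\cdots\theta(y_j,c_j)\bigr)
  =\Tr_{E'}(y_1\cdots y_j)+r\,c_1\cdots c_j
\]
for $1\le j\le4$ and all $(y_i,c_i)\in E'\oplus C$.
\end{proposition}

\subsection{Lacunary multiples}
Set
\[
  N=n+m=4m+r,\qquad I=\{i;\ 0\le i<N,\ i\not\equiv3\bmod4\}.
\]
The set $I$ has $N-m=n$ elements. If the powers $z^i$, $i\in I$, of an element
$z\in E$ form a basis of $E$, then there is a unique polynomial
\[
  P_z=T^N+\sum_{i\in I}p_iT^i\in F[T]
\]
with $P_z(z)=0$.

\begin{definition}
We call $z\in E$ \emph{admissible} if the $z^i$, $i\in I$, form a basis of $E$
and $P_z$ is separable.
\end{definition}

\begin{lemma}\label{lem:admissible}
There is an admissible $z\in E$ such that all coefficients of $P_z$ are fourth
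powers in $F$.
\end{lemma}

\begin{proof}
Admissibility can be tested over $\overline F$. For
$z=(z_1,\dots,z_n)\in\overline F^{\,n}$ the first condition says that
$\det(z_l^{\,i})_{1\le l\le n,\,i\in I}\ne0$. On this open set the $p_i$ are
regular functions of $z$ by Cramer's rule, and the second condition says that
the discriminant of $P_z$ is non-zero. So the admissible elements form a
Zariski open subset of $\overline F^{\,n}$.

To see that it is non-empty, let $P=T^N+1$ if $N$ is odd, and $P=T^N+T$ if $N$
is even. Then $P$ is separable, and the exponent of its second term lies in
$I$. The Vandermonde matrix $(\alpha^i)$, whose rows are indexed by the roots
$\alpha$ of $P$ and whose columns are indexed by $0\le i<N$, is invertible. Its
$n$ columns with $i\in I$ are therefore linearly independent. Hence there are
roots $z_1,\dots,z_n$ of $P$ with $\det(z_l^{\,i})_{l,\,i\in I}\ne0$. For this
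point $z$ we have $P_z=P$, so it is admissible.

By density, $E$ contains an admissible element $z$. On replacing $z$ by $z^4$,
the determinant, the coefficients $p_i$ and the discriminant are all raised to
the fourth power. So $z^4$ has the required properties.
\end{proof}

We will also use Euler's formula. If $P$ is monic and separable of degree $N$,
and $R$ is a polynomial of degree $<N$, then
\begin{equation}\label{eq:euler}
  \sum_{P(\alpha)=0}\frac{R(\alpha)}{P'(\alpha)}
  =\text{the coefficient of $T^{N-1}$ in $R$}.
\end{equation}
This follows by comparing coefficients in Lagrange's interpolation formula for
$R$.

\subsection{Proof of Proposition~\ref{prop:reduction}}\label{sec:proof-reduction}
Choose $z$ as in Lemma~\ref{lem:admissible} and put $P=P_z$, $p_N=1$. The
element $z$ generates $E$, so its minimal polynomial $f$ has degree $n$. We
have $P=fh$ with $h$ monic and separable of degree $m$. Let $E'=F[T]/(h)$, and
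let $z'\in E'$ be the class of $T$.

Let $V\subset F[T]$ be the space of polynomials of degree $\le m-1$ if $r=0$,
and of degree $\le m$ otherwise. For $\varphi\in V$ let $c(\varphi)\in C$ be
the coefficient of $T^m$. Every odd exponent occurring in $P$ is congruent to
$1$ modulo $4$. Therefore
\[
  P'=g^4,\qquad\text{where}\quad
  g=\sum_{1\le 4i+1\le N}p_{4i+1}^{1/4}\,T^i\in V.
\]
If $r=1$, then $c(g)=1$. Since $P$ is separable, $g$ is prime to $P$. Thus
$g(z)$ and $g(z')$ are units, and we can define linear maps
\begin{align*}
  \iota&\colon V\to E, & \iota(\varphi)&=\varphi(z)/g(z),\\
  \pi&\colon V\to E'\oplus C, & \pi(\varphi)&=\bigl(\varphi(z')/g(z'),\,c(\varphi)\bigr).
\end{align*}
The map $\iota$ is injective because $m<n$. An element of the kernel of $\pi$
is a multiple of $h$ of degree $<m$, hence zero. Since source and target have
the same dimension, $\pi$ is bijective. We set $\theta=\iota\circ\pi^{-1}$.

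Let $1\le j\le4$, let $\varphi_1,\dots,\varphi_j\in V$, and write
$\pi(\varphi_i)=(y_i,c_i)$. Put $R=\varphi_1\cdots\varphi_j\,g^{4-j}$. The
roots of $P$ are the eigenvalues of $z$ together with those of $z'$, so
\begin{equation}\label{eq:two-traces}
  \Tr_E\bigl(\iota(\varphi_1)\cdots\iota(\varphi_j)\bigr)+\Tr_{E'}(y_1\cdots y_j)
  =\sum_{P(\alpha)=0}\frac{\varphi_1(\alpha)\cdots\varphi_j(\alpha)}{g(\alpha)^j}
  =\sum_{P(\alpha)=0}\frac{R(\alpha)}{P'(\alpha)}.
\end{equation}
The polynomial $R$ is a product of four elements of $V$. We evaluate the last
sum by~\eqref{eq:euler}:
\begin{itemize}
\item If $r=0$, then $\deg R\le4m-4<N-1$, and the sum is $0$.
\item If $r=1$, then $\deg R\le4m=N-1$, and the sum is
$c_1\cdots c_j\,c(g)^{4-j}=c_1\cdots c_j$.
\item If $r=2$, then $\deg R\le4m<N-1$, and the sum is $0$.
\end{itemize}
As $2=0$ in $F$, the sum equals $r\,c_1\cdots c_j$ in all three cases,
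and~\eqref{eq:two-traces} is the asserted identity. \qed

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Let $E$ be an \'etale algebra of degree $n$ over an infinite field, and let
$r_1,\dots,r_t\in\{1,2\}$ be the non-zero digits of $n$ in base $3$. There are
linearly independent elements $u_1,\dots,u_t\in E$ such that, for $1\le j\le4$,
\[
  \Tr(u_{i_1}\cdots u_{i_j})=
  \begin{cases}
    r_i&\text{if $i_1=\dots=i_j=i$},\\
    0&\text{if the indices are not all equal}.
  \end{cases}
\]
In particular, $E$ contains a null subspace of dimension
$\lfloor s(n)/2\rfloor$.
\end{theorem}

\begin{proof}
We use induction on $n$; for $n=0$ there is nothing to prove. For $n\ge1$ take
$E'$ and $\theta$ as in Proposition~\ref{prop:reduction}. The non-zero digits
of $n$ are those of $m$, together with $r$ if $r\ne0$. Let $u_i'\in E'$ be the
elements given by the induction hypothesis. Then the elements $\theta(u_i',0)$,
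together with $\theta(0,1)$ if $r\ne0$, have the required properties.

For the last assertion, suppose that $t_1$ of the digits are equal to $1$ and
$t_2$ are equal to $2$. Choose $\lfloor t_1/2\rfloor$ disjoint pairs $\{i,i'\}$
of indices with $r_i=r_{i'}=1$. Consider the elements $u_i+u_{i'}$ for these
pairs, and the elements $u_i$ with $r_i=2$. A product of one to four of these
elements has trace $0$ if it involves two different ones, and trace $2=0$
otherwise. So they span a null subspace, of dimension
$\lfloor t_1/2\rfloor+t_2=\lfloor s(n)/2\rfloor$.
\end{proof}

\begin{corollary}\label{cor:nonscalar}
Let $E$ be as in the theorem, with $n\ge1$. Then $E$ contains a null subspace
$U$ of dimension $\lfloor(s(n)-1)/2\rfloor$ with $1\notin U$.
\end{corollary}

\begin{proof}
If $n$ is odd, then $s(n)$ is odd and $\Tr(1)=1$, so we can take the subspace
of the theorem. If $n$ is even, then that subspace has dimension $s(n)/2\ge1$,
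and we take a hyperplane in it which does not contain $1$.
\end{proof}

\section{Classification of the degrees}\label{sec:classification}

We now prove Theorem~\ref{intro:HJ} in a more precise form, which shows that
the answer does not depend on the field of constants.

\begin{theorem}\label{thm:classification}
Let $k$ be a field of characteristic $2$ and let $n\ge2$. The following
conditions are equivalent:
\begin{enumerate}
\item Every separable field extension $E/F$ of degree $n$ with $F\supseteq k$
has a generator satisfying~\eqref{eq:HJ};
\item Every \'etale algebra of degree $n$ over an infinite field $F\supseteq k$
has a generator satisfying~\eqref{eq:HJ};
\item The general extension of degree $n$ over $k$ has a generator
satisfying~\eqref{eq:HJ};
\item $s(n)\ge3$.
\end{enumerate}
\end{theorem}

\subsection{Strategy}
Each of (1) and (2) contains (3) as a special case. Step~(I) proves
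$(4)\Rightarrow(2)$. Step~(II) adds the case of finite $F$, and so gives
$(4)\Rightarrow(1)$. Step~(III) proves $(3)\Rightarrow(4)$.

\subsection{Step (I): Infinite fields}
Suppose that $s(n)\ge3$. We apply Corollary~\ref{cor:nonscalar} to the
$K'$-algebra $L\otimes_KK'$ of Lemma~\ref{lem:specialize}. It gives a non-zero
null subspace not containing $1$, and hence a non-scalar element with
$e_1=e_3=0$. Now (2) follows from Lemma~\ref{lem:specialize}.

\subsection{Step (II): Finite fields}
Let $F=\BF_q$ and $E=\BF_{q^n}$ with $s(n)\ge3$, so that $n=5$ or $n\ge7$. Fix
a non-trivial additive character $\psi$ of $F$. The number of $a\in E$ with
$\Tr(a)=\Tr(a^3)=0$ is
\[
  Z=q^{-2}\sum_{\alpha,\beta\in F}\ \sum_{a\in E}\psi\bigl(\Tr(\alpha a+\beta a^3)\bigr).
\]
The inner sum is $q^n$ for $\alpha=\beta=0$, and $0$ for $\beta=0\ne\alpha$.
Weil's bound \cite[Theorem~5.38]{LN} says that the sum of a non-trivial
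additive character of $E$ over the values of a polynomial of odd degree $d$ has
absolute value at most $(d-1)q^{n/2}$. Applying it to the $q(q-1)$ terms with
$\beta\ne0$, we get
\[
  Z\ge q^{n/2}\bigl(q^{n/2-2}-2+2/q\bigr).
\]
If $n\ge8$, then $Z>2q^{n/2}$, whereas the number of elements which do not
generate $E$ is at most $\sum_{1\le d\le n/2}q^d<2q^{n/2}$. If $n=5$ or $n=7$,
then $0$ is the only element of trace zero which does not generate $E$, so it
suffices to see that $Z>1$. We have $Z\ge2^{5/2}(\sqrt2-1)>2$ for $q=2$, and
$Z\ge2q^{3/2}$ for $q\ge4$.

\subsection{Step (III): The upper bound}
The following argument is a form of the fixed point method of~\cite{RY}; see
also~\cite{Re14}.

\begin{theorem}\label{thm:upper}
Let $L/K$ be the general extension of degree $n$ over $k$. If $U\subseteq L$ is
a $K$-subspace such that $\Tr(y^3)=0$ for all $y\in U$, then
$2\dim U\le s(n)$.
\end{theorem}

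\begin{proof}
Put $d=\dim U$, $s=s(n)$ and $M=\bar k(x_1,\dots,x_n)$. We identify
$L\otimes_KM$ with $M^n$ by sending $x_1\in L$ to $(x_1,\dots,x_n)$. Let
$W\subseteq M^n$ be the $M$-span of $U$. It has dimension $d$, and since $K$ is
infinite, the form $\sum w_i^3$ vanishes on it. The group $S_n$ acts
semilinearly on $M^n$ by $(\tau w)_{\tau(i)}=\tau(w_i)$. This action fixes $L$
pointwise, so it preserves $W$.

Write $n=3^{k_1}+\dots+3^{k_s}$, and divide $\{1,\dots,n\}$ into blocks of
these sizes. Identify the $i$-th block with $A_i=(\BZ/3)^{k_i}$, and embed
$A=A_1\times\dots\times A_s$ in $S_n$ by letting $A_i$ act on the $i$-th block
by translations. Since $A$ is abelian of odd order, the $\bar k$-span of
$x_1,\dots,x_n$ has a basis $t_1,\dots,t_n$ of eigenvectors for $A$. Let $v$ be
the valuation of $M$, with values in the lexicographically ordered group
$\BZ^n$, which sends a non-zero polynomial in $t_1,\dots,t_n$ to its smallest
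exponent. Its valuation ring $\CO$ has residue field $\bar k$. Each element of
$A$ multiplies each monomial by a constant. Hence $A$ preserves $\CO$ and acts
trivially on the residue field.

Let $\overline W\subseteq\bar k^n$ be the reduction of $W\cap\CO^n$. It is
stable under the permutation action of $A$, and $\sum w_i^3$ vanishes on it. It
has dimension $d$. Indeed, take a $d\times n$ matrix whose rows are a basis of
$W$, choose a $d\times d$ minor of smallest valuation, and change the basis so
that the corresponding submatrix becomes the identity. By Cramer's rule all
entries then lie in $\CO$, and the rows are a basis of $W\cap\CO^n$ which
remains independent after reduction.

The space $\overline W$ is spanned by eigenvectors of $A$. A non-trivial
character of $A$ which occurs in $\bar k^n$ factors through exactly one of the
$A_i$, and occurs once. Its eigenspace is spanned by a vector $w$ whose entries
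are cube roots of unity on the $i$-th block and zero elsewhere. For this vector
$\sum w_l^3=3^{k_i}=1$, so $w\notin\overline W$. It follows that $\overline W$
is contained in the space of vectors which are constant on each block. We
identify this space with $\bar k^s$. The cubic form becomes
$\sum3^{k_i}c_i^3=\sum c_i^3$.

Let $c,c'\in\overline W$. The polynomial $\sum(c_i+Tc_i')^3$ vanishes at every
point of $\bar k$, and its coefficient of $T^2$ gives
$\sum c_i(c_i')^2=0$. The vectors $((c_i')^2)_i$ with $c'\in\overline W$ form a
subspace of $\bar k^s$ of dimension $d$. We have shown that it is orthogonal to
$\overline W$ for the standard bilinear form, and so $2d\le s$.
\end{proof}

Now assume (3), and let $a$ be a generator of $L$ with $\Tr(a)=\Tr(a^3)=0$.
Since $n\ge2$, it is not a scalar. Theorem~\ref{thm:upper}, applied to the line
$Ka$, gives $s(n)\ge2$. Suppose that $s(n)=2$. Then $n$ is even, and for
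$\alpha,\beta\in K$ we have
\[
  \Tr\bigl((\alpha+\beta a)^3\bigr)
  =n\alpha^3+\alpha^2\beta\Tr(a)+\alpha\beta^2\Tr(a)^2+\beta^3\Tr(a^3)=0.
\]
The theorem, applied to the plane $K+Ka$, gives $s(n)\ge4$, a contradiction.
Hence $s(n)\ge3$. This completes the proof of
Theorem~\ref{thm:classification}. \qed

\section{Consequences for the Bring--Jerrard form}\label{sec:BJ}

\begin{theorem}\label{thm:BJ}
Let $E$ be an \'etale algebra of degree $n$ over an infinite field of
characteristic $2$.
\begin{enumerate}
\item If $s(n)\ge5$, then $E$ has a generator with $e_1=e_2=e_3=0$.
\item If $s(n)\ge9$, then $E$ has a generator with $e_1=e_2=e_3=e_4=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:specialize}, it is enough to find a non-scalar solution when
the base field is infinite and perfect. Let $U$ be as in
Corollary~\ref{cor:nonscalar}, and let $\lambda$ and $Q$ be as in
Lemma~\ref{lem:squares}. No non-zero element of $U$ is a scalar, and $e_1$,
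$e_2$, $e_3$ vanish on $\ker\lambda$. If $s(n)\ge5$, then $\dim U\ge2$, so
$\ker\lambda\ne0$. This proves~(1).

If $s(n)\ge9$, then $\dim U\ge4$, so $\ker\lambda$ contains a subspace $U_0$ of
dimension $3$. We need a non-trivial zero of $Q$ on $U_0$. The polar form of
$Q|_{U_0}$ is alternating, so its radical contains a vector $u\ne0$. If
$Q(u)=0$, we are done. Otherwise choose $w\in U_0$ independent of $u$. Then
$Q(w+tu)=Q(w)+t^2Q(u)$, and this vanishes for some $t$ because the field is
perfect.
\end{proof}

\section{Explicit formulas and open cases}\label{sec:cases}

\subsection{Individual degrees}
Table~\ref{table} summarizes the results. The degrees $2\le n\le100$ in which
the Hermite--Joubert problem has a negative answer in characteristic $2$ are
\[
  2,\ 3,\ 4,\ 6,\ 9,\ 10,\ 12,\ 18,\ 27,\ 28,\ 30,\ 36,\ 54,\ 81,\ 82,\ 84,\ 90.
\]

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
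\begin{tabular}{lll}
\toprule
$s(n)$ & smallest degrees $n\ge2$ & generator of the general extension\\
\midrule
$1,2$ & $2,3,4,6,9,10,12$ & none with $e_1=e_3=0$\\
$3,4$ & $5,7,8,11,13,14,15,16$ & exists with $e_1=e_3=0$\\
$5,6,7,8$ & $17,23,25,26$ & exists with $e_1=e_2=e_3=0$\\
$\ge9$ & $161$ & exists with $e_1=e_2=e_3=e_4=0$\\
\bottomrule
\end{tabular}
\medskip
\caption{Coefficients removed without radicals in characteristic $2$.}
\label{table}
\end{table}

In half of all degrees a single reduction step suffices, and we obtain a closed
formula. Let $n\ge5$, let $F$ be infinite, and let $z\in E$ be admissible, with
minimal polynomial $f$. Then $h=P_z/f$ is the unique monic polynomial of degree
$m=\lfloor n/3\rfloor$ such that no exponent in $fh$ is congruent to $3$ modulo
$4$. Over the perfect closure of $F$ the construction of
Section~\ref{sec:proof-reduction} applies to $z$. The element $\iota(h)$ is not
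a scalar, since $\iota$ is injective, $\iota(g)=1$, and $h$ is non-constant and
prime to $g$. From $g(z)^4=P_z'(z)=f'(z)h(z)$ we get
\[
  \iota(h)^4=h(z)^3/f'(z)\in E.
\]

\begin{example}
Let $n\equiv2\pmod3$. Then $\theta(0,1)=\iota(h)$ spans a null line. So
\[
  a=\frac{h(z)^3}{f'(z)}
\]
is a non-scalar solution of~\eqref{eq:HJ}. For $n=5$ we have
$h=T+e_3(z)/e_2(z)$.
\end{example}

\begin{example}
Let $n\equiv1\pmod6$. Then $m$ is even, so $\theta(1,0)=\iota(g+h)=1+\iota(h)$
spans a null line. So
\[
  a=1+\frac{h(z)^3}{f'(z)}
\]
is a non-scalar solution of~\eqref{eq:HJ}.
\end{example}

\subsection{Open cases}
We have not determined the exact set of degrees in Theorem~\ref{thm:BJ}. For
the Bring--Jerrard form, only degrees with $s(n)=3$ or $s(n)=4$ are left
undecided by Theorems~\ref{thm:classification} and~\ref{thm:BJ}.

We prove nothing about the Hermite--Joubert problem in other characteristics.
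Proposition~\ref{prop:reduction} rests on the fact that in characteristic $2$ a
derivative contains only even powers of $T$, so that $m$ linear conditions on
$h$ suffice to make $(fh)'$ a fourth power. By~\cite{BR} and~\cite{Ng}, the
list of degrees in characteristic $0$ is different from ours.

\end{document}
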